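\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Convex Subgames and the Variable Hierarchy\\ for the Games $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games with draw positions denote fixed-point expressions over
complete lattices. Belkhir and Santocanale proved that the number of
fixed-point variables induces an infinite hierarchy on these games, by
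separating level $n$ from level $n-3$. We give a short proof that
separates level $n$ from level $n-1$, for every $n\geq 1$. It rests on
one observation, obtained from Day's doubling construction: equivalent
positions keep equal Boolean values when a game is restricted to a
convex set of positions. The proof uses nothing beyond the elementary
theory of extremal fixed points.
\end{abstract}

\section{Introduction}

Berwanger, Gr\"adel and Lenzi \cite{BGL} showed that each additional
fixed-point variable increases the expressive power of the modal
$\mu$-calculus. The same question makes sense for the games
$\mu$-calculus of Arnold and Santocanale \cite{AS}, whose terms are
parity games with draw positions. Such a game is a system of nested
fixed-point equations built from finite joins and meets. Two games are
equivalent, written $G\sim H$, if they have the same value in every
complete lattice under every valuation of their free variables.

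The number of bound variables needed to write a game as a term is
measured by the \emph{entanglement} $\Ent(G)$ of its graph \cite{BG}.
The levels of the variable hierarchy are accordingly
\[
  \Lev_n=\{\,G \mid \Ent(H)\leq n \text{ for some game } H\sim G\,\}.
\]
The main theorem of Belkhir and Santocanale \cite{BS} (see also
\cite{BSlpar,BSapal}) states that $\Lev_{n-3}\subsetneq\Lev_n$ for
$n\geq 3$. They ask in \cite{BS} whether consecutive levels differ, and
we know of no answer in the literature. We prove that
\[
  \Lev_{n-1}\subsetneq\Lev_n\qquad\text{for every } n\geq 1,
\]
which contains their theorem and answers their question.

The proof in \cite{BS} starts from Santocanale's characterization of
the semantic order by winning strategies in an auxiliary game
\cite{San}. It constructs \emph{strongly synchronizing} games, composes
strategies to obtain a \emph{$\star$-weak simulation} of such a game by
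any equivalent one, lifts the simulation to an unravelling, and
transports a strategy for the cops along it. The last step costs two
cops. We need none of these tools, and argue as follows.
\begin{enumerate}
\item Restricting a game to a convex set of positions preserves the
  equality of Boolean values at equivalent positions.
\item Our hard game is a subdivided clique on $n+1$ vertices. By
  comparing two of its restrictions, we find in any equivalent game a
  two-coloured path for each edge of the clique.
\item A thief who follows these paths escapes from $n-1$ cops.
\end{enumerate}

Several ideas are borrowed. Cliques as hard instances come from
\cite{BGL}. From \cite{BS} we take the subdivision of a clique with a
private free variable at each position, and the plan of tracing its
edges by paths in an equivalent game. Our colours play the part of the
centres of the stars in that paper. Doubling is due to Day, who doubled
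intervals to verify Whitman's condition in free lattices \cite{Day70};
for convex sets see \cite{Day92,FJN}. The thief's strategy is a haven
argument of the kind familiar from directed width measures
\cite{JRST,BDHK}. What we add is the first step above and its use to
obtain the exact bound.

Section~\ref{sec:games} fixes the semantics of games. The three steps
are then carried out in the order in which they are needed:
Section~\ref{sec:ent} treats the thief, Section~\ref{sec:convex} treats
convex sets, and Section~\ref{sec:hard} builds the hard games and
concludes with Theorem~\ref{thm:main}.

\paragraph{Notation, preliminary definitions and elementary facts.}
Paths are directed, may have length zero, and may repeat vertices. We
write $\two$ for the lattice $0<1$. A subset $S$ of a preordered set is
\emph{convex} if $p\leq r\leq q$ and $p,q\in S$ imply $r\in S$. Maps
are applied to tuples coordinatewise, and composition is often written
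as juxtaposition. A \emph{complete homomorphism} preserves all joins
and all meets, including the empty ones.

A monotone map $\Phi$ on a complete lattice has a least and a greatest
fixed point, reached by transfinite iteration from $\bot$ and from
$\top$ respectively \cite{AN}. If $\Psi$ is monotone too and $f$ is a
complete homomorphism with $f\Phi=\Psi f$, then $f$ sends the iterates
of $\Phi$ to those of $\Psi$. Hence it sends the least (greatest) fixed
point of $\Phi$ to that of $\Psi$. We call this fact \emph{transfer}.

\section{The Games $\mu$-Calculus}\label{sec:games}

A \emph{game} $G$ is a finite digraph, whose vertices and edges are
called positions and moves, with its positions partitioned into Eva's
positions $\Pos_E$, Adam's positions $\Pos_A$, and draws $\Pos_D$. Each
position of Eva or Adam has a priority in $\mathbb N$. Each draw has no
outgoing move and is labelled by a variable from a fixed countable set
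$X$. A game also has an initial position, which matters only for the
relation $G\sim H$.

For a set $S$ of positions, $G\res S$ is the subgame induced on $S$,
with owners, priorities and labels unchanged. We write $G+H$ for the
disjoint union of two games.

\paragraph{Semantics.}
Let $L$ be a complete lattice and let $v:\Pos_D\to L$. We define a map
$\val{G}_v$ from positions to $L$, extending $v$ and monotone in $v$,
by induction on the number of positions that are not draws. If there is
none, $\val{G}_v=v$. Otherwise let $T$ be the set of positions of
highest priority. Let $G^-$ be obtained by deleting the moves out of
$T$ and turning the members of $T$ into draws. Define $\Phi:L^T\to L^T$
by
\begin{equation}\label{eq:phi}
  \Phi(z)(p)=
  \begin{cases}
    \bigvee_{p\to q}\val{G^-}_{v,z}(q) & \text{if } p\in\Pos_E,\\[2pt]
    \bigwedge_{p\to q}\val{G^-}_{v,z}(q) & \text{if } p\in\Pos_A,
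  \end{cases}
\end{equation}
where $p\to q$ ranges over the moves of $G$. Then
$\val{G}_v=\val{G^-}_{v,z^*}$, where $z^*$ is the least fixed point of
$\Phi$ if the highest priority is odd, and the greatest if it is even.

This is the semantics of \cite{BS}. There the fixed point is taken over
all positions of Eva and Adam at once, but the coordinates outside $T$
are monotone functions of those in $T$, and we have substituted them
away. A \emph{valuation} $v:X\to L$ assigns values to the draws through
their labels, and we write $\val{G}_v$ in that case too.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] The value of a position of Eva (of Adam) is the join (the
  meet) of the values of its successors.
\item[(b)] If $\pi:L'\to L$ is a complete homomorphism, then
  $\pi\val{G}_w=\val{G}_{\pi w}$.
\item[(c)] If no move leaves the set $U$, then $\val{G\res U}_v$ and
  $\val{G}_v$ agree on $U$.
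\end{enumerate}
\end{lemma}
\begin{proof}
Each claim follows by the induction that defines $\val{G}$. Claim (a)
is the equation $z^*=\Phi(z^*)$ on $T$, and the induction hypothesis
elsewhere. For (b), apply transfer to $\pi:(L')^T\to L^T$. For (c), if
$T\cap U=\emptyset$ then $G\res U=G^-\res U$ and the induction
hypothesis suffices. Otherwise $(G\res U)^-=G^-\res U$, and we apply
transfer to the projection $L^T\to L^{T\cap U}$.
\end{proof}

\paragraph{The preorder on positions.}
For positions $p,q$ of $G$, write $p\leq q$ if
$\val{G}_v(p)\leq\val{G}_v(q)$ for every complete lattice $L$ and every
valuation $v:X\to L$. Write $p\sim q$ if $p\leq q\leq p$. By
Lemma~\ref{lem:basic}(c), passing from $G$ to $G+H$ changes no value.
Thus $G\sim H$ says that the two initial positions are equivalent in
$G+H$.

\section{Entanglement and Two-Coloured Paths}\label{sec:ent}

Like \cite{BS}, we work with the definition of entanglement by a
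pursuit game.

\begin{definition}[\cite{BG}]
Thief plays against $k$ cops on a finite digraph $H$. He begins at a
vertex of his choice, and the set $C$ of vertices occupied by cops is
initially empty. In each round, with Thief at $u$, the cops either do
nothing or bring one cop to $u$, from outside the graph or from another
vertex. Thief must then follow an edge from $u$ to an unoccupied
vertex. He wins if he can go on forever. The \emph{entanglement}
$\Ent(H)$ is the least $k$ for which the cops have a winning strategy.
\end{definition}

\begin{proposition}\label{prop:thief}
Let some of the vertices of $H$ be given one colour each from
$\{0,\dots,n\}$. Let $R_i$ be a set of vertices of colour $i$, with
$R_0\neq\emptyset$. Suppose that for all $i\neq j$ and all $h\in R_i$
there is a path from $h$ to $R_j$ on which every vertex has colour $i$
or $j$. Then $\Ent(H)\geq n$.
\end{proposition}
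\begin{proof}
Against fewer than $n$ cops, Thief maintains the following invariant at
the start of each round, $u$ being his current vertex:
\begin{quote}
for some colour $i$ that does not occur in $C$, there is a path from
$u$ to $R_i$ that avoids $C$.
\end{quote}
It holds initially if he starts in $R_0$. Assume that it holds now.
Since $|C\cup\{u\}|\leq n$, some colour $j$ does not occur in
$C\cup\{u\}$. If $j\neq i$, prolong the path to $R_j$ through vertices
of colours $i$ and $j$. In either case we have a path from $u$ to $R_j$
that avoids $C$.

The last vertex of this path has colour $j$, so it is not $u$. Let $u'$
be the vertex that follows the last occurrence of $u$. From $u'$
onwards the path avoids $C\cup\{u\}$. Whatever the cops do, the new
occupied set is contained in $C\cup\{u\}$. So Thief can move to $u'$,
and the invariant holds again, with colour $j$.
\end{proof}

\section{Convex Subgames}\label{sec:convex}

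We show that the Boolean values of a subgame $G\res S$ respect the
relation $\sim$ of $G$ whenever $S$ is convex. The idea is to build a
lattice in which evaluating $G$ also evaluates $G\res S$.

Let $I$ be a convex subset of a complete lattice $L$. Day's
\emph{doubling} of $I$ is the disjoint union
\[
  L[I]=(L\setminus I)\sqcup(I\times\two),
\]
with its natural projection $\pi:L[I]\to L$. An element $s=(c,e)$ of
$I\times\two$ has the \emph{bit} $\eps s=e$; the other elements have no
bit. Put $s\leq t$ if $\pi s\leq\pi t$ and, in case both have a bit,
$\eps s\leq\eps t$.

\begin{lemma}\label{lem:day}
$L[I]$ is a complete lattice and $\pi$ is a complete homomorphism. If
the join (the meet) of $Z\subseteq L[I]$ has a bit, this bit is the
join (the meet) in $\two$ of the bits of those members of $Z$ that have
one.
\end{lemma}
\begin{proof}
If $s\leq t\leq t'$ and both $s$ and $t'$ have a bit, then so does $t$,
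by convexity. This gives transitivity, and reflexivity and antisymmetry
are clear. Given $Z$, let $c=\bigvee\pi Z$ and let $e$ be the join of
the bits that occur in $Z$. By the definition of the order, the least
upper bound of $Z$ is $(c,e)$ if $c\in I$, and $c$ otherwise. Meets are
dual.
\end{proof}

\begin{lemma}\label{lem:bits}
Let $w:\Pos_D\to L[I]$, and let $S$ be the set of positions $p$ such
that $\val{G}_w(p)$ has a bit. Then
$\eps\val{G}_w(p)=\val{G\res S}_{\eps w}(p)$ for all $p\in S$.
\end{lemma}
\begin{proof}
We use induction on the number of positions that are not draws, the
case of none being trivial. Let $T$, $\Phi$ and $z^*$ be as in the
definition of $\val{G}_w$. Consider the fibre
\[
  F=\{\,z\in L[I]^T\mid \pi z=\pi z^*\,\}.
\]
Reading off the bits is an order isomorphism $\eps:F\to\two^{T\cap S}$.

For $z\in F$, Lemma~\ref{lem:basic}(b) gives
$\pi\val{G^-}_{w,z}=\pi\val{G^-}_{w,z^*}=\pi\val{G}_w$. This has two
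consequences. First, $\pi\Phi(z)=\pi\Phi(z^*)=\pi z^*$, so $\Phi$ maps
$F$ into $F$. Second, $\val{G^-}_{w,z}(q)$ has a bit exactly when
$q\in S$, so the induction hypothesis gives
\begin{equation}\label{eq:ih}
  \eps\val{G^-}_{w,z}(q)=\val{G^-\res S}_{\eps w,\eps z}(q)
  \qquad (z\in F,\ q\in S).
\end{equation}
If $T\cap S=\emptyset$, then $G^-\res S=G\res S$, and \eqref{eq:ih}
with $z=z^*$ is the claim.

Otherwise $T\cap S$ is the set of positions of highest priority in
$G\res S$, and $(G\res S)^-=G^-\res S$. Let $\Psi$ be the map
\eqref{eq:phi} on $\two^{T\cap S}$ that defines
$\val{G\res S}_{\eps w}$. By Lemma~\ref{lem:day}, successors outside
$S$ do not contribute to the bit of a join or a meet. So \eqref{eq:ih}
yields $\eps\Phi(z)=\Psi(\eps z)$ for $z\in F$. Now $z^*$ is the least
(greatest) fixed point of $\Phi$ and lies in $F$, so it is also the
least (greatest) fixed point in $F$. Hence $\eps z^*$ is the least
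(greatest) fixed point of $\Psi$, and \eqref{eq:ih} with $z=z^*$ is
again the claim.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $S$ be a convex set of positions of $G$, and let $p,q\in S$ satisfy
$p\sim q$ in $G$. Then
$\val{G\res S}_\beta(p)=\val{G\res S}_\beta(q)$ for every valuation
$\beta:X\to\two$.
\end{proposition}
\begin{proof}
For each of the finitely many pairs of positions with $r\not\leq r'$,
choose a complete lattice and a valuation that witness this. Let $L$
and $v:X\to L$ be their product. By Lemma~\ref{lem:basic}(b), applied
to the projections, $r\leq r'$ holds if and only if
$\val{G}_v(r)\leq\val{G}_v(r')$.

Let $I$ consist of the elements of $L$ that lie between the values of
two members of $S$. Then $I$ is convex. Since $S$ is convex,
$\val{G}_v(r)\in I$ if and only if $r\in S$. Define $w:X\to L[I]$ by
$w(x)=(v(x),\beta(x))$ if $v(x)\in I$, and $w(x)=v(x)$ otherwise. As
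$\pi\val{G}_w=\val{G}_v$, the positions whose value under $w$ has a bit
are exactly those of $S$. Since $p\sim q$, we have
$\val{G}_w(p)=\val{G}_w(q)$. Compare the bits of the two sides using
Lemma~\ref{lem:bits}.
\end{proof}

\begin{corollary}\label{cor:path}
Let $S'\subseteq S$ be convex sets of positions of $G$, and let
$p,q\in S'$ satisfy $p\sim q$. If
$\val{G\res S}_\beta(p)\neq\val{G\res S'}_\beta(p)$ for some
$\beta:X\to\two$, then some path inside $S$ leads from $q$ to
$S\setminus S'$.
\end{corollary}
\begin{proof}
Otherwise the set $U$ of positions reachable from $q$ in $G\res S$ is
contained in $S'$. By Lemma~\ref{lem:basic}(c), $q$ then has the same
value in $G\res S$, in $G\res U$ and in $G\res S'$. By
Proposition~\ref{prop:convex}, $p$ also has the same value in $G\res S$
and in $G\res S'$, a contradiction.
\end{proof}

\section{Construction of Hard Games}\label{sec:hard}

Fix $n\geq 1$, and let indices range over $\{0,\dots,n\}$. The game
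$G_n$ has a position $a_i$ of Adam and a draw $x_i$ for each $i$. It
has a position $b_{ij}$ of Eva and a draw $y_{ij}$ for each ordered
pair $i\neq j$. The draws carry distinct variables, which we denote by
the same letters. The moves are
\[
  a_i\to x_i,\qquad a_i\to b_{ij},\qquad
  b_{ij}\to y_{ij},\qquad b_{ij}\to a_j .
\]
All priorities are $1$, and the initial position is $a_0$. By
Lemma~\ref{lem:basic}(a), the values always satisfy
\begin{equation}\label{eq:Gn}
  a_i=x_i\wedge\bigwedge_{j\neq i}b_{ij},\qquad
  b_{ij}=y_{ij}\vee a_j .
\end{equation}

\begin{lemma}\label{lem:order}
Let $i\neq j$. Then:
\begin{enumerate}
\item[(a)] $a_i\not\leq a_j$;
\item[(b)] apart from draws, the positions $p$ of $G_n$ with
  $p\leq b_{ij}$ are exactly $a_i$, $a_j$ and $b_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We evaluate \eqref{eq:Gn} in $\two$. For (a), send $x_j$ to $0$ and all
other variables to $1$. Then $a_i=1$ and $a_j=0$. For (b), the
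inequalities $a_i\leq b_{ij}$ and $a_j\leq b_{ij}$ follow from
\eqref{eq:Gn}. Now send $x_j$ and $y_{ij}$ to $0$ and all other
variables to $1$. Then $a_j=b_{ij}=0$, whereas $b_{kl}=1$ for
$(k,l)\neq(i,j)$, and hence $a_k=1$ for $k\notin\{i,j\}$.
\end{proof}

\begin{proposition}\label{prop:hard}
If $H\sim G_n$, then $\Ent(H)\geq n$.
\end{proposition}
\begin{proof}
We work in $K=G_n+H$. Give a position $p$ the least colour $k$ such
that $a_k\leq p$, if there is one. Let $R_i$ be the set of positions of
$H$ that are equivalent to $a_i$. These have colour $i$ by
Lemma~\ref{lem:order}(a), and $R_0$ contains the initial position of
$H$. It remains to find the paths required by
Proposition~\ref{prop:thief}.

Fix $i\neq j$ and $h\in R_i$. The two sets of positions of $K$
\[
  S=\{\,p\mid a_i\leq p\leq b_{ij}\ \text{ or }\ a_j\leq p\leq b_{ij}\,\},
  \qquad
  S'=\{\,p\in S\mid p\not\leq a_j\,\}
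\]
are convex, each being the intersection of an up-set and a down-set. By
Lemma~\ref{lem:order}(b), every member of $S$ has colour $i$ or $j$. By
Lemma~\ref{lem:order}(a), $S'$ contains $a_i$, $b_{ij}$ and $h$, and
every member of $S\setminus S'$ is equivalent to $a_j$.

Let $\beta$ send $x_0,\dots,x_n$ to $1$ and all other variables to $0$.
A draw of $G_n$ then contributes only $1$ to a meet or $0$ to a join,
so we may ignore these draws. By Lemma~\ref{lem:order}(b), what remains
of $G_n$ in the two subgames is
\[
  a_i\to b_{ij}\to a_j\ \text{ in } K\res S,
  \qquad\qquad
  a_i\to b_{ij}\ \text{ in } K\res S'.
\]
In the first, $a_j$ is an empty meet, so $a_i$ has value $1$. In the
second, $b_{ij}$ is an empty join, so $a_i$ has value $0$.

Since $a_i\sim h$, Corollary~\ref{cor:path} provides a path inside $S$
from $h$ to $S\setminus S'$. No move of $K$ leaves $H$, so this is a
path of $H$. It ends in $R_j$, and its vertices have colours $i$ and
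$j$ only. Proposition~\ref{prop:thief} now gives $\Ent(H)\geq n$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq 1$ we have $G_n\in\Lev_n\setminus\Lev_{n-1}$, so that
$\Lev_{n-1}\subsetneq\Lev_n$. In particular
$\Lev_{n-3}\subsetneq\Lev_n$ for $n\geq 3$, and the variable hierarchy
for the games $\mu$-calculus is infinite.
\end{theorem}
\begin{proof}
On $G_n$, assign one cop to each of $a_1,\dots,a_n$. He occupies his
vertex when Thief first visits it, and never leaves. Thief therefore
visits each of these vertices at most once. Deleting them makes $G_n$
acyclic, so every play is finite. Thus $\Ent(G_n)\leq n$ and
$G_n\in\Lev_n$. By Proposition~\ref{prop:hard},
$G_n\notin\Lev_{n-1}$.
\end{proof}

\end{document}
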